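\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widehat{h}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\can}{\mathrm{can}}

\title{A central limit argument for the equilibrium states\\ of a model with two kinds of Bose condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Bru, Nachtergaele and Zagrebnov for the limiting generating functional of a Bose gas in which a non-conventional condensate coexists with a conventional one of type III. The proof is a central limit argument. A fourth-moment bound replaces each non-zero mode by a Gaussian one, and a one-line identity for the occupation numbers controls the total error. It needs no asymptotics of Laguerre polynomials of large degree, no rescaled large deviation principle and no rate of convergence for the chemical potential. It covers all densities, under weaker conditions on the couplings. The same estimates give the canonical generating functional. This recovers the strong equivalence of ensembles below the critical density and corrects an assertion of the original paper: with repulsion in the non-zero modes, the equivalence persists above the critical density. It does fail there if the repulsion is removed.
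\end{abstract}

\section{Introduction and setting of the problem}\label{s1}

The infinite-volume equilibrium states of the Perfect Bose Gas (PBG) were described, through their generating functionals, by Araki and Woods \cite{AW}, Cannon \cite{Ca}, and Lewis and Pul\'e \cite{LP}. In that gas the condensate forms by saturation, and it is called \emph{conventional}. A condensate produced by the interaction is called \emph{non-conventional}. Bru and Zagrebnov \cite{BZ} introduced a model that has both, and its Gibbs states were computed by Bru, Nachtergaele and Zagrebnov \cite{BNZ}. Our purpose is to give a simpler derivation of these states.

Let $\Lambda\subset\R^d$ be a centered cube of volume $V=L^d$ with periodic boundary conditions, and let $\Lambda^*=(2\pi/L)\mathbb{Z}^d$. On the boson Fock space over $L^2(\Lambda)$, with $N_k=a_k^*a_k$, the Hamiltonian is
\begin{equation}\label{H}
H_\Lambda=\sum_{k\in\Lambda^*}\Big\{\eps_kN_k+\frac{g_k}{2V}N_k(N_k-1)\Big\}.
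\end{equation}
Here $\eps_k=\hbar^2k^2/2m$ for $k\neq0$, while $\eps_0\in\R$ and $g_0>0$ are fixed parameters. The other couplings may depend on $V$. Throughout the paper we assume that
\begin{equation}\label{tau}
g_k\geq0,\qquad \tau_V\equiv\sup_{k\neq0}g_k/V\longrightarrow0\quad\text{as }V\to\infty .
\end{equation}
The case $g_k=0$ for all $k\neq0$ is the \emph{truncated model}.

We fix the inverse temperature $\beta>0$ and omit it from the notation. The grand-canonical Gibbs state $\av{\cdot}$ exists when $\mu<\eps_k$ for every $k$ with $g_k=0$. On this range of $\mu$ the density $\rho_\Lambda(\mu)=\av{N_\Lambda}/V$, where $N_\Lambda=\sum_kN_k$, increases continuously and strictly from $0$ to $\infty$. Outside it we put $\rho_\Lambda(\mu)=\infty$. For $\rho>0$, let $\mu_\Lambda(\rho)$ be the solution of $\rho_\Lambda(\mu)=\rho$. Define
\begin{equation}\label{dens}
b(\omega)=\frac1{e^{\beta\omega}-1},\qquad
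\rho_0(\mu)=\max\Big\{0,\frac{\mu-\eps_0}{g_0}\Big\},\qquad
\rho^I(\mu)=\rho_0(\mu)+\int b(\eps_k-\mu)\frac{dk}{(2\pi)^d}.
\end{equation}
On $(-\infty,0)$ the function $\rho^I$ increases continuously and strictly from $0$ to the critical density $\rho_c=\rho^I(0)$, which is finite exactly when $d>2$. Let $\mu(\rho)$ be its inverse for $\rho<\rho_c$, and put $\mu(\rho)=0$ for $\rho\geq\rho_c$. The densities of the non-conventional and the conventional condensate are $\rho_0(\mu(\rho))$ and $\trho=\max\{0,\rho-\rho_c\}$, respectively.

For $h\in C_0^\infty(\R^d)$ with support in $\Lambda$, the grand-canonical generating functional is
\[
\E_\Lambda(\mu;h)=\av{W(h)},\qquad W(h)=\exp\big\{i\big(a^*(h)+a(h)\big)/\sqrt2\big\}.
\]
The canonical functional $\E_\Lambda^{\can}(\rho;h)$ is the expectation of $W(h)$ in the Gibbs state with $[\rho V]$ particles. Write $\hh_k=\int e^{-ik\xi}h(\xi)\,d\xi$ and, for $\mu\leq0$,
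\begin{equation}\label{Emu}
\begin{aligned}
Q(\mu;h)&=\frac14\|h\|^2+\frac12\int|\hh_k|^2\,b(\eps_k-\mu)\frac{dk}{(2\pi)^d},\\
\E(\mu;h)&=J_0\Big(\sqrt{2\rho_0(\mu)}\,|\hh_0|\Big)\,e^{-Q(\mu;h)},
\end{aligned}
\end{equation}
where $J_0$ is the Bessel function. The main theorem of \cite{BNZ} is the formula
\begin{equation}\label{main}
\lim_\Lambda\E_\Lambda(\mu_\Lambda(\rho);h)=\E(\mu(\rho);h)\,\exp\Big\{-\frac12\,\trho\,|\hh_0|^2\Big\}.
\end{equation}
In the numbering of the arXiv version, the results of that paper are as follows.
\begin{itemize}
\item If $0\leq g_k\leq\gamma V^\alpha$ for $k\ne0$, with $\alpha<1$, then $\E_\Lambda(\mu;h)\to\E(\mu;h)$ for $\mu<0$, and (\ref{main}) holds for $\rho<\rho_c$ (Theorem 3.1, Corollary 3.4, Theorem 3.5).
\item Formula (\ref{main}) holds for $d>2$ and $\rho\geq\rho_c$ if $g_k=g>0$ (Theorem 4.2), and also in the truncated model (Theorem 5.1).
\item For $\rho<\rho_c$ the canonical functional has the same limit. This is the \emph{strong equivalence} of ensembles (Section 3).
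\end{itemize}
We prove all of these statements, without using any result of \cite{BZ,BNZ}.

Three remarks are in order. The first concerns the method. The proof in \cite{BNZ} compares the interacting modes with free ones by means of large-degree asymptotics of Laguerre polynomials. For $\rho>\rho_c$ it also determines the rate $V^{-2/(d+2)}$ at which $\mu_\Lambda(\rho)$ vanishes, splits the modes at that scale, and applies a rescaled large deviation principle to the low ones. None of this is needed. The field is a sum of independent one-mode fields, and those with $k\neq0$ satisfy Lyapunov's condition. Their sum is therefore asymptotically Gaussian, and its variance is fixed by the density equation.

The second remark concerns the origin of the tools. The factorization over modes and the Laguerre--Bessel treatment of the zero mode are as in \cite{BNZ}. The Gaussian replacement is the textbook proof of Lyapunov's theorem; a central limit theorem for canonical pairs goes back to Cushen and Hudson \cite{CH}. The identity behind Lemma \ref{occ} is the one-mode KMS condition, a relative of the correlation inequalities \cite{FV} used in \cite{MV,BNZ}. In a related mean-field model, Michoel and Verbeure \cite{MV} showed that $V^{-2}\sum_k\av{N_k^2}\to0$, and found the condensate by subtracting the thermal part from the total density. Here an estimate of this kind is obtained mode by mode and serves as Lyapunov's condition. Our passage to the canonical ensemble follows an idea used for the PBG by Pul\'e and Zagrebnov \cite{PZ}.

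The third remark is a correction. The abstract of \cite{BNZ} and the end of its Section 3 also assert that strong equivalence fails for $\rho>\rho_c$. For $g_k=g>0$ this assertion is false, and we prove the opposite. It is true for the truncated model.

Section \ref{s2} contains the Gaussian replacement. Section \ref{s3} treats $\mu<0$ and $\rho<\rho_c$, and Section \ref{s4} completes the proof of (\ref{main}). The canonical ensemble is the subject of Section \ref{s5}, and Section \ref{s6} has some comments. The canonical state of the truncated model, which is not needed elsewhere, is computed in Appendix \ref{app}.

\section{Generating functionals of diagonal states}\label{s2}

The Gibbs states of (\ref{H}) are diagonal in the occupation number basis, so we regard the $N_k$ as random variables. Let $\psi_j$, $j\geq0$, be the number eigenvectors of a single mode. For $x\geq0$, normal ordering gives
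\begin{equation}\label{ell}
\ell_j(x)\equiv\big(\psi_j,e^{i\sqrt x\,(a+a^*)}\psi_j\big)
=e^{-x/2}\sum_{l=0}^j\binom jl\frac{(-x)^l}{l!}.
\end{equation}
Thus $\ell_j(x)$ is real and $|\ell_j(x)|\leq1$. Since $\sum_j\binom jlz^j=z^l(1-z)^{-l-1}$, we also have the classical generating function
\begin{equation}\label{gen}
\sum_{j\geq0}\ell_j(x)z^j=\frac1{1-z}\exp\Big\{-x\Big(\frac z{1-z}+\frac12\Big)\Big\},\qquad0\leq z<1.
\end{equation}
Now $a^*(h)=V^{-1/2}\sum_k\hh_ka_k^*$, and the phases of the $\hh_k$ do not affect diagonal matrix elements. Hence in any diagonal state
\begin{equation}\label{prod}
\av{W(h)}=\Big\langle\prod_{k\in\Lambda^*}\ell_{N_k}(x_k)\Big\rangle,\qquad x_k\equiv\frac{|\hh_k|^2}{2V}.
\end{equation}
Note that $\sum_kx_k=\|h\|^2/2$ and $x_k\leq\|h\|_1^2/2V$, where $\|h\|_1$ is the $L^1$ norm.

\begin{lemma}\label{gauss}
{\rm(i)} If $N$ is a random variable with values in $\{0,1,2,\dots\}$ and finite mean $\nu$, then
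\begin{equation}\label{lyap}
\big|\av{\ell_N(x)}-e^{-x(\nu+1/2)}\big|\leq x^2\av{(N+1)^2}.
\end{equation}
If $N$ has a geometric law, the left-hand side is zero.

{\rm(ii)} If $x\to0$ and $jx\to s<\infty$, then $\ell_j(x)\to J_0(2\sqrt s)$.
\end{lemma}

\begin{proof}
(i) Put $q=a+a^*$. Then $\ell_j(x)=(\psi_j,\cos(\sqrt x\,q)\psi_j)$, and
\[
(\psi_j,q^2\psi_j)=2j+1,\qquad(\psi_j,q^4\psi_j)=6j^2+6j+3\leq6(j+1)^2 .
\]
By $|\cos u-1+u^2/2|\leq u^4/24$, the mean $\av{\ell_N(x)}$ differs from $1-x(\nu+\frac12)$ by at most $\frac14x^2\av{(N+1)^2}$. The exponential differs from the same number by at most $\frac12x^2(\nu+\frac12)^2\leq\frac12x^2\av{(N+1)^2}$. This proves (\ref{lyap}). For the geometric law $(1-z)z^j$ one has $\nu=z/(1-z)$, and the claim is (\ref{gen}).

(ii) The $l$-th term of the sum in (\ref{ell}) tends to $(-s)^l/(l!)^2$, and its modulus is at most $(jx)^l/(l!)^2$. The limits are the terms of the series for $J_0(2\sqrt s)$.
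\end{proof}

We shall combine (\ref{lyap}) with the telescoping inequality
\begin{equation}\label{tel}
\Big|\prod_ku_k-\prod_kv_k\Big|\leq\sum_k|u_k-v_k|,\qquad |u_k|,|v_k|\leq1 .
\end{equation}
The resulting exponent and error are expressed by
\begin{equation}\label{YZ}
Y=\sum_{k\neq0}x_k\big(N_k+\tfrac12\big),\qquad Z=\sum_{k\neq0}x_k^2(N_k+1)^2 .
\end{equation}

\section{Gibbs states with a non-conventional condensate}\label{s3}

In the grand-canonical state the $N_k$ are independent, with laws
\begin{equation}\label{law}
p_k(j)\propto\exp\big\{-\beta\big[\omega_kj+\tfrac12t_k\,j(j-1)\big]\big\},\qquad\omega_k=\eps_k-\mu,\quad t_k=g_k/V.
\end{equation}
So (\ref{prod}) equals $\prod_k\av{\ell_{N_k}(x_k)}$. Put
\[
\nu_k=\av{N_k},\qquad y_k=\av{N_k(N_k-1)}/\nu_k .
\]
Then $\av{(N_k+1)^2}=\nu_ky_k+3\nu_k+1\leq(y_k+3)(\nu_k+\frac12)$. Let $y_\Lambda$ be the supremum of $y_k$ over the modes $k\neq0$ with $g_k>0$, and zero if there are none. Modes with $g_k=0$ have geometric laws, so Lemma \ref{gauss}(i) and (\ref{tel}) give
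\begin{equation}\label{key}
\Big|\prod_{k\neq0}\av{\ell_{N_k}(x_k)}-e^{-\av Y}\Big|
\leq\sum_{k\neq0:\ g_k>0}x_k^2\av{(N_k+1)^2}
\leq\|h\|_1^2\,\frac{y_\Lambda+3}{2V}\,\av Y .
\end{equation}
For the non-zero modes it is therefore enough to find the limit of $\av Y$ and to show that $y_\Lambda=o(V)$. Both tasks rest on the next lemma.

\begin{lemma}\label{occ}
For every mode $k$,
\begin{gather}
\omega_ky_k+t_ky_k^2\leq2/\beta,\label{ybound}\\
1-\beta t_k\nu_k(y_k+2)\leq(e^{\beta\omega_k}-1)\,\nu_k\leq1.\label{nubound}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $k$. All moments of $N$ are finite. By (\ref{law}), $p(j-1)=e^{\beta[\omega+t(j-1)]}p(j)$ for $j\geq1$. Hence, for $F\geq0$ with $F(0)=0$,
\begin{equation}\label{kms}
\av{F(N)\,e^{\beta[\omega+t(N-1)]}}=\av{F(N+1)}.
\end{equation}
Take $F(j)=j(j-1)$ and use $e^u\geq1+u$. This gives
\[
\beta\omega\av{N(N-1)}+\beta t\av{N(N-1)^2}\leq2\nu .
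\]
By the Cauchy--Schwarz inequality $\av{N(N-1)^2}\geq\nu y^2$, and (\ref{ybound}) follows. Next take $F(j)=je^{-\beta t(j-1)}$, which gives $e^{\beta\omega}\nu=\av{(N+1)e^{-\beta tN}}$. Now (\ref{nubound}) follows from $1-\beta tN\leq e^{-\beta tN}\leq1$.
\end{proof}

In the next two lemmas the laws (\ref{law}) are taken at chemical potentials $\mu_\Lambda$ that converge to some $\mu\in\R$.

\begin{lemma}\label{planck}
For $c>\mu$ and any bounded continuous function $f$ on $\R^d$,
\[
\lim_\Lambda\frac1V\sum_{k\neq0:\ \eps_k\geq c}f(k)\,\nu_k=\int_{\eps_k\geq c}f(k)\,b(\eps_k-\mu)\frac{dk}{(2\pi)^d}.
\]
\end{lemma}

\begin{proof}
For large $V$ these modes have $\omega_k\geq\delta\equiv(c-\mu)/2$. Lemma \ref{occ} gives first $y_k\leq2/(\beta\delta)$ and $\nu_k\leq b(\delta)$, and then $\nu_k=b(\omega_k)(1+O(\tau_V))$ uniformly in $k$. What remains is a Riemann sum whose summand has Gaussian decay.
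\end{proof}

\begin{lemma}\label{zero}
$N_0/V\to\rho_0(\mu)$ in mean square. Consequently
\begin{equation}\label{bessel}
\lim_\Lambda\av{\ell_{N_0}(x_0)}=J_0\Big(\sqrt{2\rho_0(\mu)}\,|\hh_0|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Completing the square gives $p_0(j)\propto e^{-\kappa(j-u)^2/V}$, where $\kappa=\beta g_0/2$ and $u=V(\mu_\Lambda-\eps_0)/g_0+\frac12$. Let $u_+=\max\{0,u\}$, so that $u_+/V\to\rho_0(\mu)$. For $j\geq0$,
\[
p_0(j)\leq p_0(j)/p_0([u_+])\leq e^{\kappa/V}e^{-\kappa(j-u_+)^2/V}.
\]
Hence $\av{(N_0-u_+)^2}=O(V^{3/2})$, which proves the first claim. By Lemma \ref{gauss}(ii), the bounded variables $\ell_{N_0}(x_0)$ converge in probability to the right-hand side of (\ref{bessel}).
\end{proof}

\begin{theorem}\label{thm-mu}
Let $d\geq1$ and $\mu_\Lambda\to\mu<0$. Then (\ref{bessel}) holds, and
\[
\lim_\Lambda\prod_{k\neq0}\av{\ell_{N_k}(x_k)}=e^{-Q(\mu;h)}.
\]
In particular, $\E_\Lambda(\mu_\Lambda;h)\to\E(\mu;h)$ for every $h\in C_0^\infty(\R^d)$.
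\end{theorem}

\begin{proof}
Lemma \ref{planck} with $c=0$ and $f(k)=|\hh_k|^2$ gives $\av Y\to Q(\mu;h)$. By (\ref{ybound}), $y_k\leq2/(\beta|\mu_\Lambda|)$ for all $k\neq0$ and large $V$. Apply (\ref{key}) and Lemma \ref{zero}.
\end{proof}

To work at fixed density we need only the limit of the chemical potential.

\begin{lemma}\label{chem}
For every $\rho>0$, $\lim_\Lambda\mu_\Lambda(\rho)=\mu(\rho)$.
\end{lemma}

\begin{proof}
For fixed $\mu<0$, Lemmas \ref{planck} and \ref{zero} give $\rho_\Lambda(\mu)\to\rho^I(\mu)$. For fixed $\mu>0$ and any $c>\mu$, Lemma \ref{planck} gives
\[
\liminf_\Lambda\rho_\Lambda(\mu)\geq\int_{\eps_k\geq c}b(\eps_k-\mu)\frac{dk}{(2\pi)^d}.
\]
The integral diverges logarithmically as $c\downarrow\mu$, so $\rho_\Lambda(\mu)\to\infty$. Thus, if $\mu'<\mu(\rho)<\mu''$ and $\mu''\neq0$, then $\rho_\Lambda(\mu')<\rho<\rho_\Lambda(\mu'')$ for large $V$. By monotonicity, $\mu'<\mu_\Lambda(\rho)<\mu''$.
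\end{proof}

Theorem \ref{thm-mu} and Lemma \ref{chem} together give the following.

\begin{corollary}\label{cor-sub}
Formula (\ref{main}) holds for $d\geq1$ and $0<\rho<\rho_c$.
\end{corollary}

\section{Gibbs states with a conventional condensate}\label{s4}

Now let $d>2$ and $\rho\geq\rho_c$. Suppose that there is a constant $g_->0$, independent of $V$, such that
\begin{equation}\label{alt}
\text{for each }k\neq0,\quad\text{either }g_k\geq g_-\text{ or }g_k=0 .
\end{equation}
This includes both $g_k=g>0$ and the truncated model. All expectations in this section are taken at $\mu_\Lambda=\mu_\Lambda(\rho)$.

\medskip\noindent
$1^\circ$. \emph{The zero mode.} By Lemma \ref{chem}, $\mu_\Lambda\to0$. So Lemma \ref{zero} applies with $\mu=0$.

\medskip\noindent
$2^\circ$. \emph{The exponent.} Fix $c>0$. The density equation, step $1^\circ$ and Lemma \ref{planck} give
\[
\lim_\Lambda\frac1V\sum_{k\neq0:\ \eps_k<c}\nu_k=\rho-\rho_0(0)-\int_{\eps_k\geq c}b(\eps_k)\frac{dk}{(2\pi)^d}.
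\]
As $c\downarrow0$, the right-hand side tends to $\rho-\rho_c$, and $|\hh_k|^2-|\hh_0|^2$ tends to zero uniformly over the modes in the sum. The modes with $\eps_k\geq c$ are covered by Lemma \ref{planck} with $f(k)=|\hh_k|^2$. Letting first $V\to\infty$ and then $c\downarrow0$, we obtain
\begin{equation}\label{meanY}
\lim_\Lambda\av Y=Q(0;h)+\frac12(\rho-\rho_c)|\hh_0|^2 .
\end{equation}

\medskip\noindent
$3^\circ$. \emph{The error.} If $k\neq0$ and $g_k\geq g_-$, then (\ref{ybound}) gives $g_-y_k^2/V\leq2/\beta+|\mu_\Lambda|y_k$. Therefore
\begin{equation}\label{ysmall}
\frac{y_\Lambda}V\leq\frac{|\mu_\Lambda|}{g_-}+\sqrt{\frac2{\beta g_-V}}\longrightarrow0 .
\end{equation}

\medskip
Inserting (\ref{meanY}) and (\ref{ysmall}) into (\ref{key}) and multiplying by (\ref{bessel}) proves the main theorem.

\begin{theorem}\label{thm-main}
Let $d>2$, $\rho\geq\rho_c$, $\eps_0\in\R$ and $g_0>0$, and assume (\ref{tau}) and (\ref{alt}). Then, for every $h\in C_0^\infty(\R^d)$,
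\[
\lim_\Lambda\E_\Lambda(\mu_\Lambda(\rho);h)=J_0\Big(\sqrt{2\rho_0(0)}\,|\hh_0|\Big)\exp\Big\{-Q(0;h)-\frac12(\rho-\rho_c)|\hh_0|^2\Big\}.
\]
\end{theorem}

In particular, the full and the truncated model have the same limiting grand-canonical state at every density. Moreover, distinct densities $\rho\geq\rho_c$ give distinct states with the same limiting chemical potential $\mu=0$. These are Theorem 5.1 and Corollary 4.3 of \cite{BNZ}.

\section{Gibbs states in the canonical ensemble}\label{s5}

Let $\Prob_n$ be the law of $(N_k)_{k\in\Lambda^*}$ in the canonical state with $n$ particles. It is any of the grand-canonical laws conditioned on $N_\Lambda=n$. The next lemma is a discrete form of Efron's monotonicity theorem \cite{Ef}; for the PBG compare \cite{PZ,Su}. We include the standard proof by the basic coupling of zero-range processes \cite{An}.

\begin{lemma}\label{mono}
If $S$ is a non-decreasing function of each $N_k$, then $\Prob_n(S>s)$ is non-decreasing in $n$ for every $s$.
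\end{lemma}

\begin{proof}
Put $r_k(0)=0$ and $r_k(j)=e^{\beta[\eps_k+t_k(j-1)]}$ for $j\geq1$. Each $r_k$ is non-decreasing. First keep only a finite set of modes. For every pair $k\neq k'$, let a particle jump from $k$ to $k'$ at rate $r_k(N_k)$. This Markov chain is irreducible on the $n$-particle configurations. It is reversible for the canonical weights, which are $\prod_k\prod_{j=1}^{N_k}r_k(j)^{-1}$.

Start two copies from configurations with $N_k\leq N_k'$ for all $k$, having $n$ and $n+1$ particles. Let them make the jump $k\to k'$ together at rate $r_k(N_k)$, and let the second make it alone at rate $r_k(N_k')-r_k(N_k)$. The latter rate vanishes unless $N_k'>N_k$, so the order is preserved. Convergence to equilibrium proves the claim for finitely many modes.

Finally, the canonical law for a finite set of modes is $\Prob_n$ conditioned on the other modes being empty. This event has probability tending to one as the set increases to $\Lambda^*$.
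\end{proof}

\begin{theorem}\label{thm-can}
Let $\rho>0$. Assume either that $\rho<\rho_c$, or that $g_k\geq g_->0$ for all $k\neq0$. Then $\E_\Lambda^{\can}(\rho;h)$ converges to the right-hand side of (\ref{main}) for every $h\in C_0^\infty(\R^d)$.
\end{theorem}

\begin{proof}
Consider first the grand-canonical state at density $\rho$. In both cases we have shown that $\bar y\equiv\sup_{k\neq0}y_k=o(V)$ and that $\av Y$ converges. By independence and the estimate preceding (\ref{key}),
\begin{equation}\label{var}
\operatorname{Var}Y\leq\av Z\leq\|h\|_1^2\,\frac{\bar y+3}{2V}\av Y\to0,\qquad
\operatorname{Var}\Big(\frac1V\sum_{k\neq0}N_k\Big)\leq\rho\,\frac{\bar y+1}V\to0 .
\end{equation}
With Lemma \ref{zero}, this shows that $N_\Lambda/V\to\rho$ and
\begin{equation}\label{lln}
N_0/V\to\rho_0(\mu(\rho)),\qquad Y\to Q(\mu(\rho);h)+\tfrac12\trho\,|\hh_0|^2,\qquad Z\to0,
\end{equation}
all in probability. The same holds at every density near $\rho$, and the limits are continuous in the density.

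Let $S$ be one of the three variables in (\ref{lln}), let $\sigma(\rho)$ be its limit, and let $n=[\rho V]$. Given $\eta>0$, choose $\rho'>\rho$ close to $\rho$ with $\sigma(\rho')<\sigma(\rho)+\eta$. If $\Prob'$ is the grand-canonical law at density $\rho'$, then Lemma \ref{mono} gives
\[
\Prob'\big(S>\sigma(\rho)+\eta\big)\geq\Prob'(N_\Lambda\geq n)\;\Prob_n\big(S>\sigma(\rho)+\eta\big).
\]
The left-hand side tends to zero and $\Prob'(N_\Lambda\geq n)\to1$. Hence the last factor tends to zero. The same argument, with $\rho'<\rho$ and the event $N_\Lambda\leq n$, gives $\Prob_n(S\leq\sigma(\rho)-\eta)\to0$. So (\ref{lln}) also holds under $\Prob_n$.

Lemma \ref{gauss}(i) for non-random $N$, together with (\ref{tel}), gives for every configuration
\begin{equation}\label{point}
\Big|\prod_{k\neq0}\ell_{N_k}(x_k)-e^{-Y}\Big|\leq Z .
\end{equation}
By (\ref{lln}) and Lemma \ref{gauss}(ii), the product in (\ref{prod}) therefore converges in $\Prob_n$-probability to the right-hand side of (\ref{main}). It is bounded by one, so its mean converges as well.
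\end{proof}

\section{Concluding comments}\label{s6}

\textbf{6.1} Step $2^\circ$ of Section \ref{s4} uses only the total mass of the conventional condensate and its concentration near $k=0$. The way in which it is spread over the low modes is irrelevant to (\ref{main}). This is why the rate of convergence of $\mu_\Lambda(\rho)$, studied in the appendix of \cite{BNZ}, is neither used nor rederived here.

\medskip\noindent
\textbf{6.2} The loss of strong equivalence is inferred in \cite{BNZ} from the flatness of the limiting free energy for $\rho\geq\rho_c$. That flatness is taken to imply that the Kac measure, the limiting law of $N_\Lambda/V$, is non-degenerate. However, the free energy only detects probabilities on the exponential scale in $V$. For $g_k\geq g_->0$, Lemma \ref{zero} and (\ref{var}) show that the Kac measure is the point mass at $\rho$. The same is known for the type III condensate of the PBG in very anisotropic boxes \cite{BL,PZ}. That condensation alone need not destroy strong equivalence was already shown, in other models, by Zagrebnov and Papoyan \cite{ZP}.

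\medskip\noindent
\textbf{6.3} Put $s=\frac12(\rho-\rho_c)|\hh_0|^2$ for $\rho>\rho_c$. Section 5.2 of \cite{BNZ} raises the question whether the canonical limit is $\E(0;h)J_0(2\sqrt s)$. The answer is negative for both models. The factor multiplying $\E(0;h)$ is $e^{-s}$ when $g_k\geq g_->0$, and it is the function $G(s)$ of Proposition \ref{trunc} in the truncated model. The coefficients of $s^2$ in $J_0(2\sqrt s)$, $e^{-s}$ and $G(s)$ are $1/4$, $1/2$ and $d/(2d+1)$, respectively. Thus the canonical state distinguishes the two models, although the grand-canonical state does not.

\appendix
\section{The truncated model in the canonical ensemble}\label{app}

Without repulsion in the non-zero modes, the conventional condensate occupies the $2d$ lowest of them, and strong equivalence is lost. A similar loss, with a condensate shared by finitely many modes, occurs for the PBG with attractive boundary conditions \cite{VVZ}.

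\begin{proposition}\label{trunc}
Let $d>2$, $\rho>\rho_c$ and $g_k=0$ for all $k\neq0$. With $s=\frac12(\rho-\rho_c)|\hh_0|^2$,
\[
\lim_\Lambda\E_\Lambda^{\can}(\rho;h)=\E(0;h)\,G(s),\qquad
G(s)=\sum_{l\geq0}\frac{(2d-1)!\,(-2ds)^l}{l!\,(l+2d-1)!}.
\]
This functional differs from the grand-canonical limit $\E(0;h)e^{-s}$.
\end{proposition}

\begin{proof}
Let $K$ consist of the $2d$ modes with $|k|=2\pi/L$, and let $\eps_*$ be their energy. Let $N',Y',Z'$ be the sums $N_\Lambda,Y,Z$ with $K$ omitted, and let $\Prob_*$ be the product of the laws (\ref{law}) over $k\notin K$ at $\mu=\eps_*$.

For $k\notin K\cup\{0\}$ one has $\omega_k\geq\eps_k/2\geq\eps_*$. Lemma \ref{occ} then gives $\nu_k\leq2/(\beta\eps_k)$ and $y_k=O(V^{2/d})=o(V)$. Also $V^{-1}\sum_{k\neq0,\,\eps_k<c}\eps_k^{-1}=O(c^{(d-2)/2})$ uniformly in $V$, so these modes carry no condensate. Since $\eps_*\to0$, Lemmas \ref{planck} and \ref{zero} and the variance bounds (\ref{var}) yield, in $\Prob_*$-probability,
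\begin{equation}\label{star}
N_0/V\to\rho_0(0),\qquad N'/V\to\rho_c,\qquad Y'\to Q(0;h),\qquad Z'\to0 .
\end{equation}

Let $n=[\rho V]$ and $M=n-N'$. There are $D(M)=\binom{M+2d-1}{2d-1}$ ways to place $M$ particles in $K$, with $D(M)=0$ for $M<0$, and they all have the same energy. So the marginal of $\Prob_n$ outside $K$ has density $D(M)/\av{D(M)}_*$ with respect to $\Prob_*$. This density is bounded uniformly in large $V$, because $D(M)\leq D(n)=O(V^{2d-1})$, while $M/V\to\rho-\rho_c>0$ in $\Prob_*$-probability. Hence (\ref{star}) also holds under $\Prob_n$.

Given the configuration outside $K$, all $D(M)$ placements are equally likely. Put $x=\sum_{k\in K}x_k$. Multiplying the series (\ref{gen}) over $k\in K$ and taking the coefficient of $z^M$, we find that the conditional mean of $\prod_{k\in K}\ell_{N_k}(x_k)$ is
\[
e^{-x/2}\sum_{l=0}^M\frac{(2d-1)!\,(-x)^l}{l!\,(l+2d-1)!}\,\frac{M!}{(M-l)!}.
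\]
Since $x\to0$ and $Mx\to2ds$, this tends to $G(s)$ in probability, as in Lemma \ref{gauss}(ii). By (\ref{star}), Lemma \ref{gauss}(ii) and the analogue of (\ref{point}) without $K$, the product over the other modes tends to $\E(0;h)$. All factors are bounded by one, so the limit formula follows.

Finally, $G(s)-e^{-s}=-s^2/(4d+2)+O(s^3)$. The two functionals therefore differ at small non-zero multiples of any $h$ with $\hh_0\neq0$.
\end{proof}

\end{document}
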